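\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{Upper Tails for the Random Walk Eigenvalues of Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
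Let $\lambda$ be the largest absolute value of a non-trivial eigenvalue of the
simple random walk on the largest component of $\cG_{n,p}$, and let $d=np$. The
upper tail problem for $\lambda$ asks how likely it is that $\lambda$ exceeds the
Ramanujan value $2/\sqrt d$ by a constant factor. We show that for
$\log n\lesssim d\ll n$ and fixed $x>2$,
\[
\P\big(\lambda\ge x/\sqrt d\big)=\min\big\{1,\;ne^{-d(2-a+a\log a)}\big\}\,e^{o(d)},
\qquad a=\tfrac12\big(1-\sqrt{1-4/x^2}\big).
\]
An optimal strategy is to attach a leaf to a vertex of degree $ad$. We also find
the typical value of $\lambda$ for $d\sim b\log n$. It is $(2+o(1))/\sqrt d$
exactly when $b\ge 2/(3-\log 2)\approx0.867$, which is below the connectivity
threshold. It is an explicit larger multiple of $1/\sqrt d$ for smaller
$b>\frac12$, and it tends to $\cos\frac{\pi}{2k}$ for $\frac1{k+1}<b<\frac1k$,
$k\ge2$. The main step compares Frobenius norm with entropy to rule out planted
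dense subgraphs.
\end{abstract}

\maketitle

\section{Introduction}

The spectral gap of the simple random walk, or equivalently of the normalized
Laplacian, is a basic measure of the expansion of an irregular graph. For random
graphs one often needs the probability that the gap is atypically small, and not
just its usual size. For example, Garland's method requires a gap in every link of
a random simplicial complex, so the estimate has to survive a union bound over
polynomially many random graphs \cite{HKP}.

Let $\cG_{n,p}$ be the Erd\H os--R\'enyi graph, let $d=np$, and let $\lambda$ be
the largest absolute value of a non-trivial eigenvalue of the walk on its largest
component.\footnote{The notation $f\lesssim g$, $f\ll g$ and $f\sim g$ stands for
$f=O(g)$, $f=o(g)$ and $f/g\to1$. An event holds with high probability if its
probability tends to $1$.} For $\log n\ll d\ll n$ all degrees are close to $d$,
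and the bounds on the adjacency matrix in \cite{BBK} give
$\lambda\sim2/\sqrt d$. When $d$ is of order $\log n$ the degrees no longer
concentrate. The effect on the adjacency matrix was determined by Alt, Ducatez and
Knowles \cite{ADK} and by Tikhomirov and Youssef \cite{TY}: vertices of high degree
create outliers once $d/\log n$ drops below $1/(2\log2-1)\approx2.59$. Less is
known for the walk. Following Chung, Lu and Vu \cite{CLV}, Coja-Oghlan \cite{CO}
proved that $\lambda=O(1/\sqrt d)$ for $d\ge C\log n$. Hoffman, Kahle and Paquette
\cite{HKP} extended this to $d\ge(\frac12+\eps)\log n$ and showed that $\frac12$
cannot be lowered. These results leave open the constant in front of $1/\sqrt d$.

The large deviation theory of edge eigenvalues has concentrated on the adjacency
matrix. Building on Chatterjee and Dembo \cite{ChD}, Cook and Dembo \cite{CD}
reduced upper tails of order $np$ to entropic variational problems, and
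Bhattacharya and Ganguly \cite{BG} solved these problems for $n^{-1/2}\ll p\ll1$.
Sparser graphs were treated in \cite{BBG,Basak}. Augeri and Basak \cite{AB}
obtained the upper tail of the centered adjacency matrix on the scale $\sqrt d$,
for $\log n\ll d\ll n$. In these works the upper tail is produced by adding edges,
in the form of a clique or of vertices of high degree. The answers do not transfer
to the walk, since dividing by the degrees removes the effect of a high degree and
magnifies the effect of a low one.

In this paper we determine the upper tail of $\lambda$ for $\log n\lesssim d\ll n$,
and its typical value for $d$ of order $\log n$. We start from an idea of
\cite{BG}: the operator norm of a deformation is at most its Frobenius norm, and
each unit of squared Frobenius norm costs about $\log(1/p)$ in entropy. In
\cite{BG} this shows that a clique is optimal. We use it in the opposite way. A
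dense subgraph that moves the adjacency spectrum by $\sqrt d$ costs $d\log(1/p)$,
while almost isolating a vertex costs only $d$. Dense subgraphs can therefore be
discarded, and what remains is a finite optimization over defects of low degree.

\subsection{Statement of Results}

Consider a graph without isolated vertices, with adjacency matrix $A$ and diagonal
degree matrix $D$. Let $1=\mu_1\ge\mu_2\ge\dots\ge\mu_{\min}$ be the eigenvalues of
$D^{-1}A$, and put $\lambda=\max\{\mu_2,-\mu_{\min}\}$. We write $\cC$ for the
largest component of $\cG_{n,p}$, and $\cG^\circ$ for $\cG_{n,p}$ with its isolated
vertices deleted. (If there are no edges, put $\lambda=0$.) To our knowledge, the
best earlier tail bound that is valid near the connectivity threshold is the
following.

\begin{thm}[Hoffman, Kahle and Paquette \cite{HKP}]\label{thm:HKP}
Fix $\delta,\eps>0$ and let $d\ge(\frac12+\delta)\log n$. There is
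$C=C(\delta,\eps)$ such that
\[
\P\big(\lambda(\cC)\ge C/\sqrt d\big)\le Cne^{-(2-\eps)d}+Ce^{-d^{1/4}\log n}.
\]
\end{thm}

We replace this with matching upper and lower bounds at every level above
$2/\sqrt d$. Throughout the paper,
\begin{equation}\label{eq:range}
p\to0\quad\text{and}\quad d=np\ge c\log n\ \text{ for some fixed }c>0.
\end{equation}
Let $h(\alpha)=\alpha\log\alpha-\alpha+1$, and for $x\ge2$ define
\[
m(x)=\frac{x-\sqrt{x^2-4}}{2},\qquad a(x)=\frac{m(x)}{x},\qquad I(x)=1+h(a(x)).
\]
Then $m+1/m=x$ and $a(1-a)=x^{-2}$. The function $I$ is continuous and strictly
increasing, with $I(2)=\frac12(3-\log2)$ and $I(\infty)=2$.

\begin{thm}\label{thm:tail}
Assume \eqref{eq:range}. For every fixed $x>2$,
\begin{equation}\label{eq:tail}
\P\big(\lambda(\cC)\ge x/\sqrt d\big)=\min\big\{1,\;ne^{-dI(x)}\big\}\,e^{o(d)}.
\end{equation}
The same holds with $\mu_2$ or $-\mu_{\min}$ in place of $\lambda$, and with
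$\cG^\circ$ in place of $\cC$.
\end{thm}

The proof is in Section \ref{sec:tail}. For the lower bound we make one vertex a
leaf, which costs $d$, and lower the degree of its neighbor to about $a(x)d$, which
costs $dh(a(x))$. The upper bound has two cases. If $d\lesssim\log n$, we localize
near the vertices of low degree, where the graph is almost a forest. If
$d\gg\log n$, we split a test vector into boundedly many exceptional coordinates
and a flat remainder. The remainder is controlled by a concentration inequality,
proved in Section \ref{sec:flat} by comparing Frobenius norm with entropy.

\begin{remark}
For $d\gg\log n$ the rate is $I(x)$, and it does not vanish as $x\downarrow2$. The
exponent $2$ in Theorem \ref{thm:HKP} is the limit of $I(x)$ as $x\to\infty$. The
second term in that theorem, which dominates for $d\gg(\log n)^{4/3}$, is not
needed in the range \eqref{eq:range}.
\end{remark}

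Next we turn to the typical value. Put $b_*=1/I(2)=2/(3-\log 2)\approx0.867$.

\begin{thm}\label{thm:typical}
Suppose that $p\to0$ and $d/\log n\to b\in(0,\infty]$. The following limits hold in
probability.
\begin{itemize}
\item[(a)] If $b\ge b_*$, then $\sqrt d\,\lambda(\cC)\to2$.
\item[(b)] If $\frac12<b<b_*$, then $\sqrt d\,\lambda(\cC)\to(a(1-a))^{-1/2}$, where
$a\in(0,\frac12)$ is the unique solution of $b(2-a+a\log a)=1$.
\item[(c)] If $\frac1{k+1}<b<\frac1k$ for an integer $k\ge2$, then
$\lambda(\cC)\to\cos\frac{\pi}{2k}$.
\end{itemize}
\end{thm}

The proof is in Section \ref{sec:typical}. Parts (a) and (b) follow from Theorem
\ref{thm:tail} and its proof. In part (c) the extremal structure is a pendant path
on $k$ vertices. Paths of vertices of degree two are also the bottleneck in the
mixing time bounds of Fountoulakis and Reed \cite{FR}.

\begin{remark}
Since $b_*<1$, the walk already has the Ramanujan value $(2+o(1))/\sqrt d$ at the
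connectivity threshold $d\sim\log n$, where the adjacency matrix still has
outliers.
\end{remark}

Finally, let $Y_k(n,p)$ be the Linial--Meshulam complex, which has a complete
$(k-1)$-skeleton and contains each $k$-face independently with probability $p$. Its
threshold for homological connectivity is $np\sim k\log n$ \cite{MW}. The next
corollary applies from a smaller density onwards.

\begin{cor}\label{cor:LM}
Fix $k\ge2$ and $\eps>0$. If $p\to0$ and $\liminf np/\log n\ge kb_*$, then with high
probability the link of every $(k-2)$-face of $Y_k(n,p)$, with its isolated
vertices deleted, has $\lambda\le(2+\eps)/\sqrt{np}$.
\end{cor}

Indeed, there are at most $n^{k-1}$ such links, each distributed as
$\cG_{n-k+1,p}$. By Theorem \ref{thm:tail}, the probability of failure is at most
$n^ke^{-dI(2+\eps/2)+o(d)}=o(1)$.

\section{Proof of Theorem \ref{thm:tail}}\label{sec:tail}

From now on $A$ and $D$ belong to $G=\cG_{n,p}$. Let $D_i$ be the degree of $i$, and
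put $\alpha_i=D_i/d$ and $H=(A-\E A)/\sqrt d$. Then
\begin{equation}\label{eq:center}
\ip v{Av}=\sqrt d\,\ip v{Hv}+p\Big(\sum_iv_i\Big)^2-p\|v\|^2 .
\end{equation}
We use the Courant--Fischer theorem through the inequality
\begin{equation}\label{eq:CF}
\sigma\ip v{Av}\le\theta\ip v{Dv},\qquad\sigma\in\{1,-1\}.
\end{equation}
If \eqref{eq:CF} holds on a hyperplane for $\sigma=1$, and on all of $\R^n$ for
$\sigma=-1$, then $\lambda(\cG^\circ)\le\theta$. If the reverse inequality holds for
$\sigma=1$ on a two-dimensional space of vectors supported on $\cC$, then
$\mu_2(\cC)\ge\theta$. If it holds for $\sigma=-1$ and one non-zero vector supported
on $\cC$, then $-\mu_{\min}(\cC)\ge\theta$. The spectrum of $\cC$ is part of that of
$\cG^\circ$. So it suffices to prove the lower bound for $\mu_2(\cC)$ and
$-\mu_{\min}(\cC)$, and the upper bound for $\lambda(\cG^\circ)$.

Recall that the empirical spectral measures of $A/\sqrt d$ and $H$ converge in
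probability to the semicircle law on $[-2,2]$ (see \cite{TVW}). The integral of
$t\mapsto(x-t)^{-1}$ against this law is $m(x)$. By interlacing, the convergence
persists for compressions to subspaces of codimension $o(n)$.

\subsection{Proof of the Lower Bound in \eqref{eq:tail}}\label{sec:lower}

Fix a set $W$ of $\lfloor n/\log n\rfloor$ vertices. Let $V'=[n]\setminus W$,
$n'=|V'|$ and $G'=G[V']$. Condition on $G'$, and let $\mathcal N$ be a family of
non-empty subsets of $V'$, which may depend on $G'$. Let $\pi_0$ be the probability
that the neighborhood in $V'$ of a given vertex of $W$ belongs to $\mathcal N$. For
fixed $r\ge2$, call a tuple $(i_1,\dots,i_r)$ of distinct vertices of $W$
\emph{successful} if
\begin{itemize}
\item the path $i_1\cdots i_r$ is a connected component of $G[W]$,
\item the neighborhood of $i_1$ in $V'$ belongs to $\mathcal N$, and
\item $i_2,\dots,i_r$ have no neighbors in $V'$.
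\end{itemize}

\begin{lem}\label{lem:paths}
Given $G'$, the number $X$ of successful tuples has
$\E X=n\pi_0e^{-(r-1)d+o(d)}$ and $\P(X\ge1)\ge(1-o(1))\E X/(1+\E X)$. If
$\E X\to\infty$, then $X\ge2$ with high probability.
\end{lem}

\begin{proof}
There are $(1+o(1))|W|^r$ tuples, each successful with probability
$p^{r-1}(1-p)^{(r-1)n'+O(|W|)}\pi_0$. Since $|W|^rp^{r-1}=ne^{o(d)}$, this gives the
mean. Distinct successful tuples are disjoint, because a tuple and its reverse
cannot both succeed. Two disjoint tuples both succeed with probability
$(1-p)^{-r^2}$ times the product of their probabilities. Hence
$\E X^2\le\E X+(1+o(1))(\E X)^2$, and the second moment method gives the rest.
\end{proof}

\noindent\emph{The Leaf Construction}: Fix $\sigma\in\{1,-1\}$ and $0<a<a(x)$, and
put $\theta=x/\sqrt d$. Since $a(x)(x-m(x))=1/x$, we can choose
$\delta\in(0,\frac12)$ so small that, with $z=(1+2\delta)x$,
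\begin{equation}\label{eq:gain}
m(z)>\delta\qquad\text{and}\qquad c_1:=\frac1x-a\big(x-m(z)+\delta\big)>0 .
\end{equation}
Let $U$ be the set of vertices in the largest component of $G'$ whose degree in
$G'$ is at most $(1+\delta)d$. With high probability $|U|=n-o(n)$. Also
$\ip{\one_U}{A\one_U}\ge nd/2$ with high probability, by Chernoff's bound and a
union bound over all sets of at least $0.9n$ vertices. Define
\[
\mathcal V=\{w\in\R^{V'}:\ \operatorname{supp}w\subseteq U,\ \ip w{A\one_U}=0\},
\]
and let $\tilde A$ be the compression of $\sigma A/\sqrt d$ to $\mathcal V$. Let
$f(t)=(z-t)^{-1}\one\{t\le x\}$, and let $\Phi=f(\tilde A)$, extended by zero on
$\mathcal V^\perp$. Then $\Phi$ is positive semidefinite and
$\|\Phi\|\le1/(2\delta x)$. The semicircle law gives $\tr\Phi/n'\to m(z)$ in
probability. All these objects depend only on $G'$. We condition on a graph $G'$
with the typical properties just listed.

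Put $k=\lfloor ad\rfloor$. For a $k$-subset $N\subseteq V'$, let
$y_N=\one_N/\sqrt k$. Since $\ip\one{\Phi\one}\ge0$, the average of
$\ip{y_N}{\Phi y_N}$ over all $N$ is at least
\[
\frac{\tr\Phi}{n'}\Big(1-\frac{k-1}{n'-1}\Big)=m(z)-o(1).
\]
As $\Phi$ is bounded, the family
$\mathcal N=\{N:\ip{y_N}{\Phi y_N}\ge m(z)-\delta\}$ contains a fraction of all
$k$-subsets that is bounded away from zero. So $\pi_0=e^{-dh(a)+o(d)}$ by Lemma
\ref{lem:bin}, and Lemma \ref{lem:paths} with $r=2$ gives
\begin{equation}\label{eq:EX}
\E X=ne^{-d(1+h(a))+o(d)}.
\end{equation}
Moreover, outside an event of probability at most
$n(e/(\delta\log n))^{\delta d}\le e^{-3d}$, no vertex has more than $\delta d$
neighbors in $W$. In that case
\begin{equation}\label{eq:degU}
D_l\le(1+2\delta)d\qquad\text{for all }l\in U.
\end{equation}

Suppose that \eqref{eq:degU} holds and that $(j,i)$ is successful. Thus $i$ is a
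leaf attached to $j$, and the other neighbors of $j$ form a set
$N\in\mathcal N$. Put $y=y_N$ and
\[
v=\frac\sigma\theta\,e_i+e_j+w,\qquad w=\sigma\sqrt{k/d}\;\Phi y .
\]
Consider the symmetric bilinear form $Q(u,u')=\sigma\ip u{Au'}-\theta\ip u{Du'}$.
Using \eqref{eq:degU} and $\Phi(z-\tilde A)\Phi=\Phi$, we get
\begin{align*}
\frac{Q(v,v)}{\sqrt d}
&\ge\frac1x-\frac{x(k+1)}d+\frac{2k}d\ip y{\Phi y}-\ip w{(z-\tilde A)w}\\
&=\frac1x-\frac{x(k+1)}d+\frac kd\ip y{\Phi y}\ \ge\ c_1-o(1).
\end{align*}
The set $N$ meets $U$, because $\ip y{\Phi y}>0$. So $U\cup\{i,j\}$ lies in one
component, which has more than $n/2$ vertices and is therefore $\cC$. For
$\sigma=-1$ this proves $-\mu_{\min}(\cC)\ge\theta$.

For $\sigma=1$ we also use $u=\one_U$. We have $Q(u,u)\ge nd/3$ for large $n$. Since
$w\in\mathcal V$ and $\|w\|=O(1)$,
\[
Q(u,v)=|N\cap U|-\theta\sum_{l\in U}D_lw_l=O(\sqrt{nd}).
\]
Hence $Q(u,v)^2\ll Q(u,u)Q(v,v)$. So $Q$ is positive definite on the span of $u$
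and $v$, and $\mu_2(\cC)\ge\theta$.

Now apply Lemma \ref{lem:paths} and \eqref{eq:EX}, noting that
$\E X\gg e^{-3d}$, and let $a\uparrow a(x)$. This proves the lower bound. The same
argument shows that
\begin{equation}\label{eq:whp}
\P\big(\lambda(\cC)\ge x/\sqrt d\big)\to1\qquad\text{if }\ \limsup dI(x)/\log n<1 .
\end{equation}

\subsection{Proof of the Upper Bound in \eqref{eq:tail}}\label{sec:upper}

Fix $x_0\in(2,x)$, and put $m_0=m(x_0)$ and $a_0=a(x_0)$, so that
\begin{equation}\label{eq:identity}
m_0+\frac1{m_0}=m_0+\frac1{x_0a_0}=x_0 .
\end{equation}
Fix $\delta\in(0,a_0)$ so small that $x_1:=x_0/(1-\delta)<x$. Call a vertex
\emph{low} if $\alpha_i<1-\delta$, and \emph{tiny} if $\alpha_i\le\delta$. Let $L$
be the set of low vertices. Call an event \emph{rare} if its probability is at most
\[
n\exp\big(-d(h(\delta)+h(a_0))+o(d)\big).
\]
Every event of probability $O(e^{-2d})$ is rare. We will show that
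$\lambda(\cG^\circ)<x/\sqrt d$ outside a rare event. Letting $\delta\downarrow0$ and
$x_0\uparrow x$ then gives the upper bound. By Lemma \ref{lem:degrees}, outside a
rare event,
\begin{equation}\label{eq:good}
\text{every neighbor $j$ of a tiny vertex has }\alpha_j>a_0 .
\end{equation}
Passing to subsequences, we may assume that $d/\log n$ is either bounded or tends
to infinity.

\subsubsection{The case $d\le C_0\log n$}

Choose an integer $\ell$ with $x_1(1+2/\ell^2)<x$. Choose an integer $J>2C_0$ with
$Jh(1-\delta)\ge3+1/c$, where $c$ is the constant in \eqref{eq:range}. Put
$s=3(J+1)^2(2\ell+1)$. Outside a rare event, the conclusion of Lemma \ref{lem:bethe}
holds with $1+\eps=x_0/2$, and every connected subgraph with at most $s$ vertices
has
\begin{equation}\label{eq:local}
\text{at most $J$ low vertices, at most one tiny vertex, and cycle rank at most $J$.}
\end{equation}
The first two properties follow from Lemma \ref{lem:degrees} and
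$h(\delta)\ge h(a_0)$. For the third, the expected number of subgraphs with
$t\le s$ vertices and $t+J$ edges is $O(d^tp^J)=O(e^{-2d})$.

Let $B$ be the set of vertices within distance $\ell$ of $L$. Every component $K$ of
$G[B]$ also satisfies \eqref{eq:local}. Indeed, join two low vertices of $K$ when
their distance in $K$ is at most $2\ell+1$. The resulting graph is connected. So if
$K$ had more than $J$ low vertices, then $J+1$ of them would lie in a tree with at
most $s$ vertices. It follows that $K$ has diameter at most $J(2\ell+1)$, and hence
at most one tiny vertex. Finally, suppose that $J+1$ edges of $K$ lay outside a
breadth-first spanning tree. Together with the tree paths from their endpoints to
the root, they would violate \eqref{eq:local}.

\begin{lem}\label{lem:near}
Under \eqref{eq:good} and \eqref{eq:local}, every $v$ supported on $B$ satisfies
\[
|\ip v{Av}|\le(x_1+o(1))\ip v{Dv}/\sqrt d .
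\]
\end{lem}

\begin{proof}
We treat each component $K$ of $G[B]$ separately. Take a breadth-first spanning
tree of $K$, rooted at its tiny vertex if it has one. All edges at the root are
tree edges. For each edge $ij$ we use $2|v_iv_j|\le gv_i^2+g^{-1}v_j^2$, with $g$
chosen as follows.
\begin{itemize}
\item If $i$ is the parent of $j$ and $j$ is not low, take $g=m_0/\sqrt d$.
\item If $i$ is tiny and $j$ is low, take $g=x_0/\sqrt d$.
\item For every other edge, take $g=1$.
\end{itemize}
An edge of the third kind is either outside the tree or is the parent edge of a low
vertex. So there are at most $2J$ such edges, and none of them meets the tiny
vertex.

Now add up the coefficients of $v_j^2$ and divide by $D_j/\sqrt d$. If $j$ is tiny,
the result is at most $x_0$. If $j$ is not low, it is at most
$m_0+1/(m_0\alpha_j)+o(1)\le x_1+o(1)$. If $j$ is low but not tiny, it is at most
$m_0+o(1)$, plus $1/(x_0\alpha_j)$ when $j$ has a tiny neighbor. By \eqref{eq:good}
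and \eqref{eq:identity}, this is at most $x_0+o(1)$.
\end{proof}

If $v$ vanishes on $L$, then $1+\alpha_i\le2\alpha_i/(1-\delta)$ on its support. So
Lemma \ref{lem:bethe} and \eqref{eq:center} give
\begin{equation}\label{eq:far}
\sigma\ip v{Av}\le(x_1+o(1))\ip v{Dv}/\sqrt d,
\end{equation}
provided that $\sum_iv_i=0$ when $\sigma=1$.

We combine the two bounds with the IMS localization formula \cite{CFKS}. Let
$\varphi_i=\frac\pi2\min\{1,\operatorname{dist}(i,L)/\ell\}$. For $v\in\R^n$, put
$v'_i=v_i\cos\varphi_i$ and $v''_i=v_i\sin\varphi_i$. Then $v'$ is supported on $B$,
and $v''$ vanishes on $L$. Moreover $\ip v{Dv}=\ip{v'}{Dv'}+\ip{v''}{Dv''}$ and
\[
\ip v{Av}=\ip{v'}{Av'}+\ip{v''}{Av''}
+\sum_{i,j}A_{ij}\big(1-\cos(\varphi_i-\varphi_j)\big)v_iv_j .
\]
On an edge, the factor $1-\cos(\varphi_i-\varphi_j)$ is at most $2/\ell^2$, and it
vanishes unless both endpoints are in $B$. Apply Lemma \ref{lem:near} to $v'$ and to
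the restriction of $(|v_i|)$ to $B$, and apply \eqref{eq:far} to $v''$. This gives
\eqref{eq:CF} with $\theta=(x_1(1+2/\ell^2)+o(1))/\sqrt d$, on the hyperplane
$\sum_iv_i\sin\varphi_i=0$ if $\sigma=1$, and everywhere if $\sigma=-1$. Therefore
$\lambda(\cG^\circ)<x/\sqrt d$.

\subsubsection{The case $d\gg\log n$}

Now small neighborhoods need not be close to trees. In place of that we use the
following inequality for the set of flat vectors
\[
\cK_\eta=\{w\in\R^n:\|w\|\le1,\ \|w\|_\infty\le\eta\}.
\]
The decomposition into localized and flat parts, and the use of concentration for
the flat part, are due to Augeri and Basak \cite{AB}. We prove the version that we
need in Section \ref{sec:flat}.

\begin{prop}\label{prop:flat}
For every $\eps>0$ there is $\eta>0$ such that the following holds for large $n$.
Let $\cK\subseteq\cK_\eta$ be non-empty and compact, let $g:\cK\to\R$ be continuous,
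let $\sigma\in\{1,-1\}$, and put $F=\max_{w\in\cK}\{\sigma\ip w{Hw}+g(w)\}$. Then
\[
\Var F\le2/d\qquad\text{and}\qquad\P(F\ge\E F+\eps)\le e^{-3d}.
\]
\end{prop}

Fix $\eps\in(0,\frac12)$ with $x_1+5\eps<x$, and take $\eta$ from Proposition
\ref{prop:flat} applied with $\eps/3$. Fix an integer $J$ with $Jh(1-\delta)\ge3$.
Put $s=J+\lceil\eta^{-2}\rceil$ and $\gamma=\delta\eps^2/s^2$. Outside a rare event,
\begin{itemize}
\item[(i)] there are at most $J$ low vertices and at most one tiny vertex;
\item[(ii)] all degrees are at most $9d$;
\item[(iii)] no two vertices have more than $\gamma d$ common neighbors.
\end{itemize}
Here (i) follows from Lemma \ref{lem:degrees}. By Lemma \ref{lem:bin}, (ii) and
(iii) fail with probability at most $n(e/9)^{9d}$ and $n^2(ep/\gamma)^{\gamma d}$
respectively. For $S\subseteq[n]$, let $Y_S$ be the submatrix of $A$ with rows in
$S^c$ and columns in $S$.

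\begin{lem}\label{lem:iso}
Outside a rare event, the following holds for all $\sigma\in\{1,-1\}$ and all $S$
with $|S|\le s$. If $y$ is in the range of $Y_S$, $\|y\|\le1$, and $w\in\cK_\eta$
vanishes on $S$, then
\[
\sigma\ip w{Hw}+2\ip yw\le x_0\|w\|^2+m_0\|y\|^2+\eps .
\]
\end{lem}

\begin{proof}
Fix $S$ and $\sigma$, and condition on $Y_S$. By (ii), we may assume that $Y_S$ has
at most $9sd=o(n)$ non-zero rows. Fix $y$ as in the statement. Let $F$ be the
maximum of $\sigma\ip w{Hw}+2\ip yw-x_0\|w\|^2$ over all $w\in\cK_\eta$ that vanish
on $S$. Then $F\ge0$, and $F$ is a function of the submatrix $H'$ of $H$ indexed by
$S^c$, which is independent of $Y_S$.

Let $\mathcal E=\{\|H'\|\le1+x_0/2\}$. With high probability
$\max_i\alpha_i=1+o(1)$, so Lemma \ref{lem:bethe} gives $\P(\mathcal E)\to1$. On
$\mathcal E$, the matrix $R=(x_0-\sigma H')^{-1}$ is positive definite and bounded,
and $F\le\ip y{Ry}$. The matrix $\E[R\one_{\mathcal E}]$ is invariant under
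permutations of $S^c$. Its diagonal entries tend to $m_0$ by the semicircle law. Its
off-diagonal entries are all equal, and they are $O(1/n)$ because its norm is
bounded. Since $(\sum_iy_i)^2\le9sd=o(n)$, we obtain
$\E[F\one_{\mathcal E}]\le m_0\|y\|^2+o(1)$. By Cauchy--Schwarz and the variance
bound, $\E[F\one_{\mathcal E^c}]=o(1)(\E F+1)$. Therefore
$\E F\le m_0\|y\|^2+o(1)$, uniformly in $S$, $Y_S$ and $y$.

Proposition \ref{prop:flat} now gives $F\le m_0\|y\|^2+2\eps/3$ outside an event of
probability $e^{-3d}$. The function $y\mapsto F-m_0\|y\|^2$ is $4$-Lipschitz on the
unit ball. The unit ball in the range of $Y_S$ has an $\eps/12$-net of bounded size.
A union bound over this net, over $\sigma$, and over the $e^{o(d)}$ choices of $S$
finishes the proof.
\end{proof}

Assume \eqref{eq:good}, (i)--(iii) and the conclusion of Lemma \ref{lem:iso}. Let
$v\in\R^n$ be normalized by $\sum_i\alpha_iv_i^2=\frac12$. If $\sigma=1$, assume
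also that $\sum_{i\notin L}v_i=0$. Define
\[
S=L\cup\{i:|v_i|>\eta\},\qquad w=v\one_{S^c},\qquad y=\sigma Y_Sv_S/\sqrt d ,
\]
where $v_S$ is the restriction of $v$ to $S$. Since $\sum_{i\notin L}v_i^2\le1$, we
have $|S|\le s$ and $w\in\cK_\eta$. If $\sigma=1$, then also
$|\sum_iw_i|\le\sqrt s$. In either case \eqref{eq:center} gives
\begin{equation}\label{eq:split}
\frac{\sigma\ip v{Av}}{\sqrt d}\le\sigma\ip w{Hw}+2\ip yw
+\frac2{\sqrt d}\sum_{ij\in E(G[S])}|v_iv_j|+o(1).
\end{equation}

Let $D_i'$ be the number of neighbors of $i$ outside $S$. Of any two distinct
vertices $i,j$, at least one is not tiny, say $j$. By (iii), their number of common
neighbors is at most $\sqrt{D_i\cdot\gamma d}\le\sqrt{(\gamma/\delta)D_iD_j}$. Hence
\[
\|y\|^2\le\sum_{i\in S}\frac{D_i'}dv_i^2
+\sqrt{\frac\gamma\delta}\Big(\sum_{i\in S}\sqrt{\alpha_i}\,|v_i|\Big)^2
\le\sum_{i\in S}\frac{D_i'}dv_i^2+\eps\le1 .
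\]
By Lemma \ref{lem:iso}, the first two terms on the right of \eqref{eq:split} add up
to at most
\[
x_0\|w\|^2+m_0\sum_{i\in S}\frac{D_i'}dv_i^2+2\eps .
\]
In the third term, the edges that avoid the tiny vertex contribute at most
$s/(\delta\sqrt d)=o(1)$. For an edge $ij$ with $i$ tiny we use
\[
\frac{2|v_iv_j|}{\sqrt d}\le\frac{x_0}dv_i^2+\frac1{x_0}v_j^2 .
\]

We collect the coefficients of $v_j^2$. If $j\notin S$, the coefficient is
$x_0\le x_1\alpha_j$. If $j$ is tiny, it is at most $x_0\alpha_j$. For any other
$j\in S$, it is at most $m_0\alpha_j$, plus $1/x_0$ when $j$ has a tiny neighbor. By
\eqref{eq:good} and \eqref{eq:identity}, this is at most $x_0\alpha_j$. So the right
side of \eqref{eq:split} is at most $x_1/2+2\eps+o(1)$. As $\ip v{Dv}=d/2$, this is
\eqref{eq:CF} with $\theta=(x_1+4\eps+o(1))/\sqrt d$. Therefore
$\lambda(\cG^\circ)<x/\sqrt d$, and Theorem \ref{thm:tail} is proved. \qed

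\section{Proof of Proposition \ref{prop:flat}}\label{sec:flat}

Concentration for convex Lipschitz functions gives a bound of the form
$e^{-c'\eps^2d}$, which is too weak. The gain comes from the next lemma. As in
\cite{BG}, each planted edge costs $\log(1/p)$, and the effect of these edges is
bounded by their Frobenius norm. The division of pairs according to the size of
$|w_iw_j|$ goes back to Kahn and Szemer\'edi \cite{FKS}. Write
$\psi(t)=\min\{t,t^2\}$ for $t\ge0$.

\begin{lem}\label{lem:frob}
For all $K,\beta>0$ there are $\eta,\gamma>0$ such that, for large $n$, the variable
\[
Z=\sup_{w\in\cK_\eta}\ \sum_{ij\in E(G)}\psi\big(2K\sqrt d\,|w_iw_j|\big)
\]
satisfies $\P(Z>\beta d)\le p^{\gamma d/2}$.
\end{lem}

\begin{proof}
Choose $\gamma\in(0,1)$ with $2\sqrt\gamma\,(16K^2+1)\le\beta$. Put
$k=\lceil2/\gamma\rceil$ and $\eta=k^{-1/2}$. A \emph{staircase} is a set of the form
$P=\{(i,j)\in[n]^2:u_iu_j\ge t\}$, with $u\in[0,\infty)^n$ and $t>0$. Call it
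\emph{thick} if each non-empty row has at least $k$ elements. Let $e(P)$ be the
number of edges $ij$ of $G$ with $(i,j)\in P$.

A staircase is determined by its row lengths $r_i$. Indeed, if $j$ is in row $i$ and
$j'$ is not, then row $j$ strictly contains row $j'$. So row $i$ consists of the
$r_i$ vertices with the longest rows. A thick staircase of size $N$ has $l\le N/k$
non-empty rows, and $\binom nl\le p^{-l}d^l/l!\le e^dp^{-\gamma N/2}$. As $N$ has
fewer than $2^N$ compositions, there are at most $2^Ne^dp^{-\gamma N/2}$ such
staircases. By Lemma \ref{lem:bin}, the probability that some thick staircase has
$e(P)>\gamma(|P|+d)$ is at most
\[
\sum_{N\ge1}2^Ne^dp^{-\gamma N/2}\Big(\frac{ep}\gamma\Big)^{\gamma(N+d)}\le p^{\gamma d/2}
\]
for small $p$. Assume that there is no such staircase.

Given $w\in\cK_\eta$, form $u$ from $(|w_i|)$ by raising its $k$ largest entries to
$\eta$. Then $\|u\|^2\le2$, and every staircase defined by $u$ is thick. Put
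$z_{ij}=2K\sqrt d\,u_iu_j$, so that $\sum_{i,j}z_{ij}^2\le16K^2d$. With
$P_t=\{(i,j):z_{ij}^2\ge t\}$,
\[
\sum_{ij\in E(G)}\min\{z_{ij}^2,1\}=\int_0^1e(P_t)\,\mathrm dt
\le\gamma\int_0^1(|P_t|+d)\,\mathrm dt\le\gamma(16K^2+1)d .
\]
In particular, at most $\gamma(16K^2+1)d$ edges have $z_{ij}\ge1$. By
Cauchy--Schwarz, the sum of $z_{ij}$ over these edges is at most
$\sqrt\gamma\,(16K^2+1)d$. Adding the two bounds gives
$\sum_{ij\in E(G)}\psi(z_{ij})\le\beta d$. As $\psi$ is increasing, the lemma
follows.
\end{proof}

We now prove the proposition. Put $K=6/\eps$ and $\beta=\eps^2/100$, and take $\eta$
and $Z$ from Lemma \ref{lem:frob}. We always have $Z\le2K^2d$. So, for large $n$,
\begin{equation}\label{eq:mgfZ}
\E e^{2Z}\le e^{2\beta d}+e^{4K^2d}p^{\gamma d/2}\le2e^{2\beta d}.
\end{equation}

Let $w$ be a maximizer in the definition of $F$. For a pair $e=ij$, put
$c_e=2|w_iw_j|/\sqrt d$, so that $\sum_ec_e^2\le2/d$. Let $F^{(e)}$ be the value of
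$F$ after resampling $A_e$. Then $(F-F^{(e)})_+\le c_e$, and this difference
vanishes unless the resampled entry changes. The Efron--Stein inequality gives
$\Var F\le2/d$.

Let $\Lambda(t)=\log\E e^{t(F-\E F)}$, and let $\E_t$ denote expectation under the
law tilted by $e^{tF}$. The relative entropy of this law is
$\mathcal H(t)=t\Lambda'(t)-\Lambda(t)$. The symmetrized modified logarithmic
Sobolev inequality \cite[Theorem 6.15]{BLM} states that, for $t\ge0$,
\[
\mathcal H(t)\le\sum_e\E_t\,\tau\big(t(F-F^{(e)})_+\big),
\qquad\text{where }\tau(u)=u(1-e^{-u})\le\psi(u).
\]
It follows that $\mathcal H(t)\le2t^2/d$. A non-edge changes with probability $p$
when it is resampled. So for $t\le Kd$ we also have
$\mathcal H(t)\le\E_tZ+2pK^2d$. The variational formula for relative entropy gives
$2\E_tZ\le\mathcal H(t)+\log\E e^{2Z}$. Together with \eqref{eq:mgfZ} and $p\to0$,
this yields $\mathcal H(t)\le3\beta d$ for $t\le Kd$ and large $n$. Therefore
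\[
\frac{\Lambda(Kd)}{Kd}=\int_0^{Kd}\frac{\mathcal H(t)}{t^2}\,\mathrm dt
\le\int_0^\infty\min\Big\{\frac2d,\frac{3\beta d}{t^2}\Big\}\,\mathrm dt
=2\sqrt{6\beta}\le\frac\eps2 .
\]
By Markov's inequality, $\P(F\ge\E F+\eps)\le e^{-Kd\eps/2}=e^{-3d}$. \qed

\section{Proof of Theorem \ref{thm:typical}}\label{sec:typical}

\subsection{Proof of Parts (a) and (b)}

By Theorem \ref{thm:tail} and \eqref{eq:whp}, for each $x>2$ the probability of
$\lambda(\cC)\ge x/\sqrt d$ tends to $0$ if $bI(x)>1$, and to $1$ if $bI(x)<1$. This
proves (b) and the upper bound in (a).

For the lower bound in (a), take $\tilde A$ from Section \ref{sec:lower}, with
$\sigma=1$ and any $\delta\in(0,\frac12)$. By the semicircle law, with high
probability $\tilde A$ has two eigenvalues above $2-\delta$, and \eqref{eq:degU}
holds. The corresponding eigenvectors are supported on $U\subseteq\cC$. Hence
$\sqrt d\,\mu_2(\cC)\ge(2-\delta)/(1+2\delta)$, and $\delta$ is arbitrary.

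\subsection{Proof of Part (c)}

Put $\kappa=\pi/(2k)$.

\smallskip
\noindent\emph{The Path Construction}: Apply Lemma \ref{lem:paths} with $r=k$,
taking for $\mathcal N$ the singletons in the largest component of $G'$. With high
probability this component has $n-o(n)$ vertices. Then $\pi_0=e^{-d+o(d)}$ and
$\E X=n^{1-bk+o(1)}\to\infty$. So with high probability $\cC$ contains two pendant
paths on $k$ vertices that are disjoint and not adjacent. On such a path
$i_1\cdots i_k$, set $v_{i_l}=\sin(l\kappa)$, and set $v=0$ elsewhere. Then
$Av=(\cos\kappa)Dv$ at every vertex of the path. The two vectors obtained in this
way show that $\mu_2(\cC)\ge\cos\kappa$.

\smallskip
For the upper bound, choose $\delta$ with $(k+1)bh(\delta)>1$, and let
$T=\{i:\alpha_i\le\delta\}$. By Lemma \ref{lem:degrees}, with high probability no
tree in $G$ with at most $k+2$ vertices contains $k+1$ vertices of $T$. Then every
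component of $G[T]$ has at most $k$ vertices, and every vertex has at most $k$
neighbors in $T$. The expected number of cycles of length at most $k$ that meet $T$
is at most $e^{-dh(\delta)+o(d)}=o(1)$. So with high probability every component of
$G[T]$ inside $\cC$ is a tree, and it has an edge leaving it because $|\cC|>k$.

Let $v$ be supported on $\cC$, and write $v'=v\one_T$ and $v''=v-v'$. Lemma
\ref{lem:tree} gives $|\ip{v'}{Av'}|\le(\cos\kappa)\ip v{Dv}$. Lemma \ref{lem:bethe}
and \eqref{eq:center} give $\sigma\ip{v''}{Av''}\le O(d^{-1/2})\ip v{Dv}$, provided
that $\sum_iv''_i=0$ when $\sigma=1$. Finally,
\[
2|\ip{v'}{Av''}|\le\sum_{i\in T,\,j\notin T}A_{ij}\big(d^{-1/2}v_i^2+d^{1/2}v_j^2\big)
\le\frac k{\delta\sqrt d}\ip v{Dv}.
\]
Therefore $\lambda(\cC)\le\cos\kappa+O(d^{-1/2})$ with high probability. \qed

\section{Discussion and Future Directions}

Theorem \ref{thm:tail} covers the scale $1/\sqrt d$ throughout the range
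\eqref{eq:range}. Several neighboring questions are not settled here.

\begin{itemize}
\item[(1)] Theorem \ref{thm:typical}(c) suggests that
$1-\lambda(\cC)\sim\pi^2d^2/(8\log^2n)$ for $1\ll d\ll\log n$. The error
$O(d^{-1/2})$ in our proof is too large to show this for small $d$.

\item[(2)] Find the upper tail for fixed $p$. Then $d\log(1/p)$ and $d$ have the same
order, so dense and delocalized deformations compete with the leaf construction.

\item[(3)] Describe $\lambda(\cC)$ in the windows around $b=1/k$. For
$\frac12<b<b_*$, find its fluctuations, and decide whether the extreme eigenvectors
are localized around single leaves.
\end{itemize}

\section{Appendix: Degree and Operator Estimates}

The first lemma consists of standard consequences of Chernoff's bound and
Stirling's formula.

\begin{lem}\label{lem:bin}
For all $N$, $q$ and $t>0$ we have $\P(\Bin(N,q)\ge t)\le(eNq/t)^t$. If $N\sim n$
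and $\alpha\in(0,1)$ is fixed, then $\P(\Bin(N,p)\le\alpha d)$ and
$\P(\Bin(N,p)=\lfloor\alpha d\rfloor)$ are both equal to $e^{-dh(\alpha)+o(d)}$.
\end{lem}

\begin{lem}\label{lem:degrees}
Fix integers $s,j$ and numbers $\beta_1,\dots,\beta_j\in(0,1)$. Put
$\Sigma=\sum_lh(\beta_l)$. The probability that there are distinct vertices
$i_1,\dots,i_j$ with $D_{i_l}\le\beta_ld$ for all $l$ is at most
$n^je^{-d\Sigma+o(d)}$. The probability that such vertices lie in a tree of $G$ with
at most $s$ vertices is at most $ne^{-d\Sigma+o(d)}$.
\end{lem}

\begin{proof}
Fix a set of $t=O(1)$ vertices. The numbers of neighbors that its members have
outside the set are independent $\Bin(n-t,p)$ variables, and they are independent of
the edges inside the set. Apply Lemma \ref{lem:bin} and a union bound. For the second
claim, note that the expected number of trees with $t\le s$ vertices is
$O(nd^{t-1})=ne^{o(d)}$.
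\end{proof}

An inequality of the following form appears in \cite{ADK}. We derive it from two
results of Benaych-Georges, Bordenave and Knowles \cite{BBK}.

\begin{lem}\label{lem:bethe}
Fix $\eps,K>0$. For large $n$, with probability at least $1-n^{-K}$,
\[
|\ip v{Hv}|\le(1+\eps)\sum_i(1+\alpha_i)v_i^2\qquad\text{for all }v\in\R^n.
\]
\end{lem}

\begin{proof}
Let $\mathsf B$ be the non-backtracking matrix of $H$, with entries
$\mathsf B_{(i,j),(k,l)}=H_{kl}\one\{j=k\}\one\{i\ne l\}$, and let $\rho(\mathsf B)$
be its spectral radius. The entries of $H$ above the diagonal are independent and
centered. They satisfy $\E H_{ij}^2\le1/n$ and $|H_{ij}|\le1/q$, where
$q=\min\{\sqrt d,n^{1/10}\}$. For such matrices, \cite[Theorem 2.5]{BBK} gives
\[
\P(\rho(\mathsf B)\ge t)\le Cn^{3-c'q\log t}\qquad\text{for }t\ge1,
\]
with universal constants $C,c'>0$. Take $t=1+\eps/2$. Since $q\to\infty$, we may
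assume that $\rho(\mathsf B)<t$.

For real $u$ with $|u|\ge t$, define the symmetric matrix $M(u)$ by
\[
M(u)_{ij}=\one\{i=j\}\Big(1+\sum_k\frac{H_{ik}^2}{u^2-H_{ik}^2}\Big)
-\frac{uH_{ij}}{u^2-H_{ij}^2}.
\]
The Ihara--Bass formula \cite[Lemma 4.1]{BBK} says that $M(u)$ is singular exactly
when $u$ is an eigenvalue of $\mathsf B$. Since $M(u)$ tends to the identity as
$|u|\to\infty$, both $M(t)$ and $M(-t)$ are positive definite. For large $n$ we have
$t^2-H_{ij}^2\ge1$, and therefore
\[
\Big|\frac{tH_{ij}}{t^2-H_{ij}^2}-\frac{H_{ij}}t\Big|\le\frac{H_{ij}^2}{\sqrt d}.
\]
Also $\sum_jH_{ij}^2\le\alpha_i+p$. Using $2|v_iv_j|\le v_i^2+v_j^2$ for the error
terms, we conclude that
\[
|\ip v{Hv}|\le t\sum_i\big(1+(1+d^{-1/2})(\alpha_i+p)\big)v_i^2 ,
\]
which implies the lemma.
\end{proof}

The last lemma is a discrete form of Nicaise's inequality for metric graphs
\cite{Nicaise}.

\begin{lem}\label{lem:tree}
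Let $\mathcal T$ be a rooted tree with at most $k$ vertices, in which vertex $i$ has
$c_i$ children. Then, for all real $(v_i)$,
\[
2\sum_{ij\in E(\mathcal T)}|v_iv_j|\le\cos\Big(\frac\pi{2k}\Big)\sum_i(c_i+1)v_i^2 .
\]
\end{lem}

\begin{proof}
Take $0<\kappa<\pi/(2k)$. Let $s_i$ be the number of vertices in the subtree rooted
at $i$, and put $g_i=\cos((s_i-1)\kappa)/\cos(s_i\kappa)>0$. The addition formulas
give
\[
g_i=\cos\kappa+\sin\kappa\,\tan(s_i\kappa),\qquad
g_i^{-1}=\cos\kappa-\sin\kappa\,\tan((s_i-1)\kappa).
\]
For each child $j$ of $i$, use $2|v_iv_j|\le g_jv_i^2+g_j^{-1}v_j^2$. The total
coefficient of $v_i^2$ is at most $g_i^{-1}+\sum_jg_j$, where the sum is over the
children of $i$. Now $\sum_js_j=s_i-1$, and $\tan$ is superadditive on $[0,\pi/2)$.
So this coefficient is at most $(c_i+1)\cos\kappa$. Let $\kappa\uparrow\pi/(2k)$.
\end{proof}

\end{document}
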